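\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\id}{\mathbbm{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Optimal Yield and Maximal Depth of the Quantum Pigeonhole Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the quantum pigeonhole effect, $N$ pre- and postselected particles occupy $M<N$ boxes, and yet a probed pair is never found together. The known schemes are designed for one strong probe per run, and at fixed $M$ their success probability is exponentially small in $N$. Here we optimize the effect over all preparations and postselections. We prove that it can withstand $k$ arbitrary strong probes in the same run if and only if $k<M$. For every such $k$, the optimal success probability tends to an explicit positive constant as $N\to\infty$. For one probe we obtain the optimum for all $N$ and $M$. With two boxes it equals $1/4$ for three particles and always exceeds $1/9$. For $N\gg M\gg1$ the optimum approaches $\sech^2\sqrt{8k^3/(9M)}$. A nonvanishing success probability requires an entangled input. The work is theoretical, and we give the signals predicted for an NMR test.
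\end{abstract}

\maketitle

\section{Introduction}
A quantum system conditioned on both its preparation and a later measurement can give answers that fit no classical arrangement. The quantum pigeonhole effect (QPHE) is a simple example. Any placement of $N$ objects in $M<N$ boxes puts some pair together. Aharonov and coworkers found pre- and postselections under which a probe of any chosen pair always finds the two particles apart \cite{anpv,acpsst}. Anjusha, Hegde, and Mahesh simulated the case $N=3$, $M=2$ by NMR, with one probe per run and a postselection probability of $1/4$ \cite{ahm}. Experiments with neutrons \cite{neutron} and photons \cite{chen,lupu} followed.

Yu and Oh related QPHE to contextuality \cite{yu}, and Kanjilal, Wagner, and Galv\~ao recently showed that it needs coherence in both selected states \cite{kwg}. Schumacher and Westmoreland extended it to other relations between particles \cite{sw}, and Tang gave a Hardy-type variant \cite{tang}. Reznik \emph{et al.} found a variant that succeeds with probability $1/9$ for all $N\ge4$ \cite{reznik}. That variant replaces the pair probe by an $N$-body test of the occupation of a box, and its states do not keep pairs apart.

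The known schemes with pair probes have two limitations. First, they rarely succeed when $N$ is large. The postselected state is found with probability $[M\sin(\pi/2M)]^{-2N}\le2^{-N}$ in Ref.~\cite{acpsst} and $2^{1-N}$ in Ref.~\cite{anpv}. Second, they are designed for a single strong probe, and in the two-box schemes a second probe can reveal a coincidence \cite{acpsst,chen,reznik}. To our knowledge, neither the best success probability nor the largest number of probes has been determined.

In this work we address both questions. Let $p_k(N,M)$ be the largest success probability of a scheme that withstands any $k$ probes in one run. We prove that $p_k>0$ exactly when $k<M$, and that in this case
\begin{equation}
\inf_N p_k(N,M)=\lim_{N\to\infty}p_k(N,M)=\Lambda_{k,M}^{-2},
\label{main}
\end{equation}
where, with the minimum taken over integers,
\begin{equation}
\Lambda_{k,M}=\min_{1\le m_0<\dots<m_k\le M}\;
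\sum_{j=0}^k\frac{m_j^{\,k}}{\prod_{i\ne j}|m_j-m_i|}.
\label{Lambda}
\end{equation}
We also find $p_1$ for every $N$, $p_k$ for infinitely many $N$, and the limiting form of $p_k$ for many boxes.

Several ingredients come from earlier work. Prescribed weak values can always be realized by suitable states \cite{waegell,sw}, and signed mixtures of product distributions are familiar from finite de Finetti theory \cite{janson}. The polynomial dependence of collision statistics on the inverse number of boxes, and the resulting scale $k^3\sim M$, come from quantum query complexity \cite{as,zhandry}. Our upper bound uses a symmetrization argument of Bollob\'as \cite{bollobas}.

Section II contains the derivations. Section III translates the optimal states into an NMR protocol, and Sec.~IV summarizes the results.

\section{Theory}
Let $N>M\ge2$. In the basis state $\ket{x}=\ket{x_1,\dots,x_N}$, particle $i$ is in box $x_i\in\{1,\dots,M\}$. Let $P_{ij}$ project onto $x_i=x_j$. A \emph{probe} is the projective measurement $\{P_{ij},\id-P_{ij}\}$, with outcomes ``same'' and ``different''.

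A \emph{scheme} consists of an initial state $\rho$ and an operator $0\le E\le\id$ describing acceptance by the final measurement. Both may involve auxiliary systems, and $E$ may collect many detector outcomes. The scheme has \emph{depth} $k$ if, for every choice of at most $k$ successive probes, an accepted run never contains the outcome ``same''. Its \emph{yield} is $p=\mathrm{Tr}(E\rho)$, and $p_k(N,M)$ is the supremum of the yield at depth $k$.

For a graph $G$ on the particles, put $P_G=\prod_{ij\in G}P_{ij}$, and let $\rk G$ be the number of edges in a spanning forest. Sharing a box is transitive, so $G$ and its spanning forest have the same projector. If we probe the edges of the forest, the probability of obtaining ``same'' every time and then accepting is $\|E^{1/2}P_G\rho^{1/2}\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Depth $k$ therefore implies
\begin{equation}
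E^{1/2}P_G\,\rho^{1/2}=0\qquad(1\le\rk G\le k).
\label{cond}
\end{equation}

Conversely, assume Eq.~(\ref{cond}) and probe a graph of rank at most $k$. The projector of a record of outcomes is a product of factors $P_{ij}$ and $\id-P_{ij}$. On expanding it, Eq.~(\ref{cond}) removes every term except $\id$, which occurs only for the record ``all different''. Hence Eq.~(\ref{cond}) is equivalent to depth $k$, even for adaptively chosen probes, and the probed run is accepted with probability exactly $p$.

In particular, all pairs in a set $S$ of at most $k+1$ particles may be probed together. For the projector $D_S=\prod_{\{i,j\}\subseteq S}(\id-P_{ij})$ we obtain
\begin{equation}
E^{1/2}D_S\,\rho^{1/2}=E^{1/2}\rho^{1/2}\qquad(|S|\le k+1).
\label{DS}
\end{equation}

We shall use two elementary observations. First, if $F$ has operator norm at most one and $\lambda>0$, then
\begin{equation}
E^{1/2}F\rho^{1/2}=\lambda E^{1/2}\rho^{1/2}
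\quad\Longrightarrow\quad p\le\lambda^{-2},
\label{witness}
\end{equation}
because $\lambda^2p=\|E^{1/2}F\rho^{1/2}\|_2^2\le1$.

Second, let $w(x)$ be complex weights with sum one. Write $\|w\|_1=\sum_x|w(x)|$ and $\langle A\rangle_w=\sum_xw(x)\bra{x}A\ket{x}$. Preselect $\ket\psi$ and postselect $\ket\phi$, where
\begin{equation}
\langle x|\psi\rangle=\sqrt{\frac{|w(x)|}{\|w\|_1}},\qquad
\langle x|\phi\rangle=e^{-i\arg w(x)}\langle x|\psi\rangle .
\label{states}
\end{equation}
Then $\bra\phi A\ket\psi=\langle A\rangle_w/\|w\|_1$ for every diagonal $A$. This scheme has yield $\|w\|_1^{-2}$, and it has depth $k$ if $\langle P_G\rangle_w=0$ for $1\le\rk G\le k$.

\medskip
\emph{Maximal depth.}
Suppose that $k\ge M$, and take $|S|=M+1$. The classical pigeonhole principle gives $D_S=0$, so Eq.~(\ref{DS}) forces $p=0$.

To reach depth $M-1$, define complex numbers $\omega_1,\dots,\omega_M$ by
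\begin{equation}
\prod_{a=1}^M(1+\omega_az)=\sum_{r=0}^M\frac{z^r}{r!}.
\end{equation}
The logarithm of the right side is $z+O(z^{M+1})$. Thus $\sum_a\omega_a=1$ and $\sum_a\omega_a^{\,n}=0$ for $2\le n\le M$. For $w(x)=\prod_i\omega_{x_i}$, each component of $G$ with $n$ vertices contributes a factor $\sum_a\omega_a^{\,n}$ to $\langle P_G\rangle_w$. If $1\le\rk G\le M-1$, at least one factor vanishes. We conclude that
\begin{equation}
p_k(N,M)>0\quad\Longleftrightarrow\quad k<M,
\end{equation}
and that product states reach the maximal depth. For $M=2$ we have $\omega_a=(1\pm i)/2$, which is the original scheme of Ref.~\cite{acpsst}. From now on $1\le k<M$.

\medskip
\emph{One probe.}
The operator $C=\sum_{i<j}P_{ij}$, discussed for three particles in Ref.~\cite{kunstatter}, counts coincident pairs. It is largest when all particles share a box and smallest when they are spread evenly. Writing $N=bM+b'$ with $0\le b'<M$, its extreme eigenvalues are
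\begin{equation}
C_+=\binom N2,\qquad C_-=M\binom b2+bb'.
\end{equation}
The operator $F=(C_++C_--2C)/(C_+-C_-)$ has norm one. Since $E^{1/2}C\rho^{1/2}=0$, Eq.~(\ref{witness}) applies with $\lambda=(C_++C_-)/(C_+-C_-)$.

To attain this bound, let $U_\pm$ be the uniform distribution on the strings with $C=C_\pm$. By permutation symmetry, $P_{ij}$ has mean $1$ under $U_+$ and $C_-/C_+$ under $U_-$. The weights
\begin{equation}
w=\frac{C_+U_--C_-U_+}{C_+-C_-}
\label{w1}
\end{equation}
therefore satisfy $\langle P_{ij}\rangle_w=0$ and $\|w\|_1=\lambda$. Hence, for all $N>M$,
\begin{equation}
p_1(N,M)=\left(\frac{C_+-C_-}{C_++C_-}\right)^2 .
\label{p1}
\end{equation}
For two boxes and $N=2n-1$ or $N=2n$, this equals $[n/(3n-2)]^2>1/9$.

\medskip
\emph{An extrapolation problem.}
The case of several probes reduces to a problem in one variable. Call a real polynomial $g$ \emph{admissible} if $\deg g\le k$ and $|g(1/m)|\le1$ for $m=1,\dots,M$. Since $M\ge k+1$, these polynomials form a compact set. Let $T$ be one that maximizes $g(0)$.

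By linear programming duality, $T(0)$ is the minimum of $\sum_{m=1}^M|y_m|$ over all real $y_m$ such that $\sum_my_mg(1/m)=g(0)$ whenever $\deg g\le k$. There are $k+1$ constraints, so some minimizer is supported within a set of $k+1$ integers $m_0<\dots<m_k$. Its entries must then be the values at $t=0$ of the Lagrange polynomials
\begin{equation}
\ell_j(t)=\prod_{i\ne j}\frac{t-1/m_i}{1/m_j-1/m_i}.
\end{equation}
Every set of $k+1$ nodes gives a feasible point in this way, and so $T(0)=\Lambda_{k,M}$ of Eq.~(\ref{Lambda}).

Fix a minimizing set of nodes. The equality $\sum_j\ell_j(0)T(1/m_j)=\sum_j|\ell_j(0)|$ forces $T(1/m_j)$ to be the sign of $\ell_j(0)$. No $\ell_j$ changes sign below $1/M$, and therefore
\begin{equation}
T(t)=\sum_{j=0}^k|\ell_j(t)|\qquad(t<1/M).
\label{T}
\end{equation}
In this range $T$ is decreasing, is at least one, and dominates every admissible polynomial.

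\medskip
\emph{Upper bound.}
Expand $T$ in the basis $d_r(t)=\prod_{i=0}^{r-1}(1-it)$, with $1\le r\le k+1$, as $T=\sum_r\gamma_rd_r$. For a probability vector $q=(q_1,\dots,q_M)$ define
\begin{equation}
\Phi(q)=\sum_{r=1}^{k+1}\gamma_r\,r!\,e_r(q),
\end{equation}
where $e_r$ is the elementary symmetric polynomial of degree $r$. If $q$ is uniform on $m$ boxes, then $r!\,e_r(q)=d_r(1/m)$, so that $\Phi(q)=T(1/m)\in[-1,1]$.

The extremes of $\Phi$ occur at such uniform vectors \cite{bollobas}. To see this, choose a maximizer with the fewest nonzero entries, and suppose that two of them, $q_a$ and $q_b$, differ. With $q_a+q_b$ and the other entries fixed, $\Phi$ is an affine function of $q_aq_b$. If the slope is positive, making the two entries equal increases $\Phi$. Otherwise, merging them gives a maximizer with fewer nonzero entries. Both cases are contradictions. The same argument applies to $-\Phi$, so $|\Phi(q)|\le1$ for all $q$.

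Let $n_a$ be the number operator of box $a$. The operator $F=\Phi(n_1/N,\dots,n_M/N)$ then has norm at most one. Moreover,
\begin{equation}
e_r(n_1,\dots,n_M)=\sum_{|S|=r}D_S ,
\end{equation}
since both sides count the sets of $r$ particles in distinct boxes. By Eq.~(\ref{DS}), $F$ satisfies Eq.~(\ref{witness}) with
\begin{equation}
\lambda=\sum_r\gamma_r\frac{r!}{N^r}\binom Nr=T(1/N).
\end{equation}

\medskip
\emph{Optimal states.}
Define a distribution $V_m$ by choosing $m$ of the boxes at random and placing each particle independently and uniformly in one of them. Under $V_m$, the mean of $P_G$ is $m^{-\rk G}$. Put
\begin{equation}
w=\sum_{j=0}^k\ell_j(0)\,V_{m_j}.
\label{winf}
\end{equation}
Lagrange interpolation of the monomials $1,t,\dots,t^k$ shows that $w$ sums to one and that $\langle P_G\rangle_w=0$ for $1\le\rk G\le k$. Also $\|w\|_1\le T(0)$. Combining Eq.~(\ref{states}) with the upper bound gives, for every $N>M$,
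\begin{equation}
T(0)^{-2}\le p_k(N,M)\le T(1/N)^{-2}.
\label{sandwich}
\end{equation}
Since $T$ does not depend on $N$, this proves Eq.~(\ref{main}).

We next show that the upper bound is attained when every $m_j$ divides $N$. For a divisor $m$ of $N$, split the particles uniformly at random into $m$ groups of size $N/m$. Let $G$ be a forest with $v$ vertices and between one and $k$ edges. The probability that every edge lies within a group is $I_G\,(N-v)!/N!$. Here $I_G$ counts, for one fixed splitting, the injective maps from vertices to particles that keep each edge within a group.

By M\"obius inversion over identifications of vertices, $I_G$ is a linear combination of the numbers of unrestricted such maps from quotient graphs $G'$. The coefficients depend only on $G$. A quotient with $c$ components has $N^c(N/m)^{\rk G'}$ such maps, and $\rk G'\le k$. For fixed $N$, the probability is therefore $g_G(1/m)$ for a polynomial $g_G$ of degree at most $k$. Taking $m=N$ shows that $g_G(1/N)=0$.

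For $m\le M$, assign the groups to distinct random boxes and call the resulting distribution $V'_m$. The weights
\begin{equation}
w=\sum_{j=0}^k\ell_j(1/N)\,V'_{m_j}
\label{wfin}
\end{equation}
sum to one and give $\langle P_G\rangle_w=g_G(1/N)=0$. By Eq.~(\ref{T}), $\|w\|_1\le T(1/N)$. Consequently
\begin{equation}
p_k(N,M)=T(1/N)^{-2}\quad\text{if all $m_j$ divide $N$.}
\label{exact}
\end{equation}

For $k=1$ the nodes are $\{1,M\}$ and $T(t)=(M+1-2Mt)/(M-1)$. For $k=2$ they are $\{1,2,M\}$ and $T(t)=1+8(1-t)(1-Mt)/(M-2)$. Both polynomials are admissible and alternate between $\pm1$ at these nodes, which proves their optimality. For $k=M-1$ all nodes are used. Thus
\begin{gather}
\Lambda_{1,M}=\frac{M+1}{M-1},\qquad \Lambda_{2,M}=\frac{M+6}{M-2},\nonumber\\
\Lambda_{M-1,M}=\frac1{M!}\sum_{m=1}^M\binom Mm m^M .
\end{gather}
For example, any number of particles can be put in three boxes so that any three of them, probed pairwise in one run, are found apart. The yield is at least $1/81$, and no larger constant works for all $N$.

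\medskip
\emph{Locating the particles.}
The scheme of Ref.~\cite{acpsst} fails if the apparatus also records which boxes the pair occupies, whereas that of Ref.~\cite{anpv} does not \cite{reznik}. The schemes (\ref{w1}), (\ref{winf}), and (\ref{wfin}) allow the boxes of any $r\le k+1$ particles to be measured.

Indeed, their weights are invariant under relabelling the boxes, so outcomes with the same pattern of equalities have equal amplitudes. By Eq.~(\ref{cond}), the amplitudes within a pattern containing a coincidence sum to zero, so each of them vanishes. The remaining $M!/(M-r)!$ outcomes share the total amplitude $\sqrt p$ equally. The located particles are thus always in distinct boxes. This finer measurement reduces the acceptance probability to $p\,(M-r)!/M!$, which still does not vanish as $N\to\infty$.

\medskip
\emph{Need for entanglement.}
Let $\ket\chi$ be a pure product state of the particles in the support of $\rho$, and let $\bar C=\bra\chi C\ket\chi$. Equation~(\ref{cond}) gives $E^{1/2}C\ket\chi=0$, so
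\begin{equation}
\bar C^2\bra\chi E\ket\chi=\|E^{1/2}(C-\bar C)\ket\chi\|^2\le\mathrm{Var}_\chi\,C .
\end{equation}
By the Efron--Stein inequality, a function of $N$ independent variables that changes by at most $\Delta$ when one variable changes has variance at most $N\Delta^2/4$ \cite{blm}. Here $\Delta=N-1$, while $\bar C\ge C_-\ge N(N-M)/(2M)$. Averaging over $\chi$ shows that every fully separable input obeys
\begin{equation}
p\le\frac{M^2(N-1)^2}{N(N-M)^2},
\end{equation}
whatever the final measurement. At fixed $M$ this bound tends to zero, in contrast with Eq.~(\ref{main}).

\medskip
\emph{Many boxes.}
We finally prove that, if $M\to\infty$ and $N/M\to\infty$, then
\begin{equation}
\max_{1\le k<M}\left|\,p_k(N,M)-\sech^2\sqrt{\frac{8k^3}{9M}}\,\right|\longrightarrow0 .
\label{law}
\end{equation}
Put $K=(2k)^{3/2}/3$. Both terms in Eq.~(\ref{law}) are nonincreasing in $k$ and lie in $[0,1]$, and $\sech^2$ decreases continuously from $1$ to $0$. It therefore suffices to treat sequences with $K/\sqrt M\to\mu\in(0,\infty)$. By Eq.~(\ref{sandwich}), we need only show
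\begin{equation}
\limsup T(0)\le\cosh\mu\le\liminf T(1/N).
\label{goal}
\end{equation}

We use three classical results.

(i) The Tricomi--Carlitz polynomials with parameter one are defined by $f_{-1}=0$, $f_0=1$, and $f_{n+1}=zf_n-f_{n-1}/(n+1)$. They are orthogonal for the probability measure $\nu$ with mass $\beta_m/2$ at each of $\pm m^{-1/2}$, $m\ge1$, where $\beta_m=m^{m-1}e^{-m}/m!$. Their norms are given by $\int f_n^2\,d\nu=1/(n+1)!$ \cite{carlitz}.

(ii) An entire function $f$ of exponential type at most $\tau$, real and bounded in modulus by $B$ on the real axis, obeys $|f(iy)|\le B\cosh\tau y$ for real $y$ (Duffin and Schaeffer; see Ref.~\cite{boas}).

(iii) An entire function of exponential type at most $\tau$ that is square integrable on the real axis is the Fourier transform of a function in $L^2[-\tau,\tau]$ (Paley and Wiener; see Ref.~\cite{boas}).

We first rescale and bound the $f_n$. Let
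\begin{equation}
A_n=\sqrt2\,\frac{\Gamma(\frac{n+3}2)}{\Gamma(\frac{n+2}2)},\qquad u_n=A_0\cdots A_{n-1}f_n .
\end{equation}
The $A_n$ increase because $\Gamma$ is log-convex. Also $A_nA_{n+1}=n+2$ and $A_0^2=\pi/2$, so $n+1\le A_n^2\le n+2$. From (i),
\begin{equation}
u_{n+1}=A_nzu_n-u_{n-1},\qquad\int u_n^2\,d\nu=\frac{A_0}{A_n}.
\label{rec}
\end{equation}
At $z=m^{-1/2}$ we claim that
\begin{equation}
u_n^2\le\begin{cases}6,&m\ge n+2,\\ 6(n+1),&m\le n+1.\end{cases}
\label{ubound}
\end{equation}
The second line follows from $\beta_mu_n^2\le A_0/A_n$ and the Stirling bound $\beta_m\ge e^{-1}m^{-3/2}$.

For the first line, put $Q_i=u_{i+1}^2+u_i^2-A_izu_{i+1}u_i$. The recurrence gives $Q_0=1$ and
\begin{equation}
Q_{i+1}-Q_i=-(A_{i+1}-A_i)\,z\,u_{i+1}u_i .
\end{equation}
For $i\le n$ we have $A_iz\le1$, so $Q_i\ge(u_{i+1}^2+u_i^2)/2\ge|u_{i+1}u_i|$. Hence $Q_n\le e^{(A_n-A_0)z}\le e$ and $u_n^2\le2e<6$.

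Next put $c_j=(-1)^ju_{2j}$ and $s_j=(-1)^{j-1}u_{2j-1}$. Then $(c_0,s_0)=(1,0)$ and
\begin{align}
s_{j+1}&=s_j+A_{2j}\,z\,c_j,\nonumber\\
c_{j+1}&=c_j-A_{2j+1}\,z\,s_{j+1}.
\label{cs}
\end{align}
Let $z=\xi/K$, with $\xi$ in a fixed compact subset of $\mathbb C$, and let $j\le2k$. The matrix of step (\ref{cs}) differs from a rotation through $z\sqrt{2j+2}$ by $O(|z|/\sqrt{j+1}+(j+1)|z|^2)$. These errors sum to $O(1/k)$. All the matrices have norm $1+O(1/k)$, so their partial products are bounded. Adding the angles, we obtain uniformly
\begin{align}
c_j(\xi/K)&=\cos[(j/k)^{3/2}\xi]+O(1/k),\nonumber\\
s_j(\xi/K)&=\sin[(j/k)^{3/2}\xi]+O(1/k).
\label{trig}
\end{align}

Fix $0<\delta<1/2$. Put $h=\lfloor\delta k\rfloor$, $\eta=\delta^{3/2}$, and $W=\sum_{j<h}A_{2j}$, so that $W/K\to\eta$. The even polynomial
\begin{equation}
L(z)=\frac1W\sum_{j<h}A_{2j}c_j(z)=\frac{s_h(z)}{Wz}
\label{L}
\end{equation}
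has degree less than $2h$, and satisfies $L(0)=1$ and $\int L^2d\nu=A_0/W$. By Eq.~(\ref{trig}), $L(\xi/K)\to\sin(\eta\xi)/(\eta\xi)$ locally uniformly.

For the first inequality in Eq.~(\ref{goal}), pass to a subsequence on which $T(0)$ tends to its upper limit $\lambda\in[1,\infty]$. Expand
\begin{equation}
R(z)=\frac{L(z)\,T(z^2)}{T(0)}=\sum_{j\le k+h}\alpha_jc_j(z).
\end{equation}
Admissibility and Eq.~(\ref{T}) give $|T(1/m)|\le T(0)$ for all $m\ge1$, so $\int R^2d\nu\le A_0/W$. Orthogonality and the Cauchy--Schwarz inequality then give
\begin{equation}
\Big(\sum_j|\alpha_j|\Big)^2\le\frac1W\sum_{j\le k+h}A_{2j}=O(1).
\end{equation}
By Eq.~(\ref{trig}) and Montel's theorem, a further subsequence of $R(\xi/K)$ converges locally uniformly to an even entire function $Y$. This function is real on the real axis, has exponential type at most $\tau=(1+\delta)^{3/2}$, and satisfies $Y(0)=1$.

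Every $\xi\ge\mu$ is a limit of points $K/\sqrt m$ with $m\le M$, so $|Y(\xi)|\le1/\lambda$ there. Apply (ii) to the entire function $Y(\sqrt{\zeta^2+\mu^2})$ at $\zeta=i\mu$. This gives $1\le\lambda^{-1}\cosh\tau\mu$, and $\delta\to0$ yields $\lambda\le\cosh\mu$.

For the second inequality, fix $0<\mu'<\mu$, put $\kappa=(1-2\delta)^{3/2}$, and let
\begin{equation}
H(\xi)=\cos\big(\kappa\sqrt{\xi^2-\mu'^2}\big).
\end{equation}
The difference $H(\xi)-\cos\kappa\xi$ is even, entire of type at most $\kappa$, and $O(1/|\xi|)$ on the real axis. By (iii), $H(\xi)=\int_{[0,\kappa]}\cos(y\xi)\,d\sigma(y)$ for a real signed measure $\sigma$ of finite total variation $\|\sigma\|$. Define $g$ by
\begin{equation}
g(z^2)=L(z)^2\int_{[0,\kappa]}c_{\lfloor ky^{2/3}\rfloor}(z)\,d\sigma(y).
\end{equation}
Its degree is at most $2h+(1-2\delta)k\le k$, and locally uniformly
\begin{equation}
g(\xi^2/K^2)\longrightarrow\Big(\frac{\sin\eta\xi}{\eta\xi}\Big)^2H(\xi).
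\label{glim}
\end{equation}

Fix $X>\mu$ with $6^{3/2}\|\sigma\|<(\eta X)^2$. For $m\le M$ put $\xi=K/\sqrt m$, which exceeds $\mu'$ once $M$ is large. There are three cases.
\begin{itemize}
\item If $\xi\le X$, Eq.~(\ref{glim}) gives $|g(1/m)|\le1+o(1)$.
\item If $\xi>X$ and $m\ge2k+2$, Eqs.~(\ref{ubound}) and (\ref{L}) give $|g(1/m)|\le6^{3/2}\|\sigma\|K^2/(WX)^2$, which is eventually below one.
\item If $m<2k+2$, the same equations give $|g(1/m)|=O(k^{3/2}m/W^2)=O(k^{-1/2})$.
\end{itemize}
Thus $g$ becomes admissible on division by $1+o(1)$. Since $T$ dominates admissible polynomials at $1/N$ and $K^2/N\to0$, we find $\liminf T(1/N)\ge H(0)=\cosh\kappa\mu'$. Letting $\delta\to0$ and $\mu'\to\mu$ completes the proof of Eq.~(\ref{law}).

\section{NMR protocol}
The two-box optimum can be tested with the probe and readout of Ref.~\cite{ahm}. Take $N$ particle spins and one ancilla, with a deviation density matrix proportional to $\ket{0\cdots0}\bra{0\cdots0}\otimes\sigma_z$. First apply a unitary taking $\ket{0\cdots0}$ to $\ket\psi$. Next apply CNOT gates from spins $i$ and $j$ to the ancilla, which flip it when $x_i\ne x_j$. Finally apply a unitary taking $\ket\phi$ to $\ket{0\cdots0}$.

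For $N=2n$, Eqs.~(\ref{states}) and (\ref{w1}) give
\begin{equation}
\ket\psi,\ket\phi=\sqrt{\frac{2n-1}{3n-2}}\,\ket{\mathrm D}\pm\sqrt{\frac{n-1}{3n-2}}\,\ket{\mathrm{GHZ}},
\end{equation}
with the upper sign for $\ket\psi$. Here $\ket{\mathrm D}$ is the Dicke state with $n$ excitations and $\ket{\mathrm{GHZ}}=(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$. For $N=4$, $\ket\psi$ coincides up to single-spin phases with the input of Ref.~\cite{anpv}.

With ideal gates, the ancilla line labelled $0\cdots0$ has intensity
\begin{equation}
|\bra\phi P_{ij}\ket\psi|^2-|\bra\phi(\id-P_{ij})\ket\psi|^2=-p_1(N,2)
\end{equation}
relative to its initial value, for every pair. Without the probe its intensity is $+p_1(N,2)$. The signature of QPHE is therefore the complete inversion of a line that keeps more than one ninth of the initial signal.

Table~\ref{tab} compares this prediction with the product-state interferometer. The three-particle circuit of Ref.~\cite{ahm} is already optimal when its two postselected lines are added. For larger registers the gain grows exponentially. The comparison does not include the cost of preparing the pseudopure state or the errors of the additional entangling gates.

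\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$N$ & 3 & 4 & 6 & 10 & 20 & $\infty$\\ \hline
Product & $1/4$ & $1/8$ & $1/32$ & $1/512$ & $2^{-19}$ & $0$\\
Optimal & $1/4$ & $1/4$ & $9/49$ & $25/169$ & $25/196$ & $1/9$
\end{tabular}
\end{ruledtabular}
\caption{Theoretical yields for two boxes. The first row is $2^{1-N}$, obtained by accepting both outcomes in which all particles reach the same detector. The second row is Eq.~(\ref{p1}).}
\label{tab}
\end{table}

A test with two probes needs at least three boxes and one ancilla per probe. For six particles in three boxes, Eq.~(\ref{wfin}) assigns total weights $1/6$, $-5/3$, and $5/2$ to the occupation patterns $(6,0,0)$, $(3,3,0)$, and $(2,2,2)$. The resulting yield, $9/169$, is optimal.

\section{Conclusions}
Neither an exponentially small success probability nor the restriction to a single probe is intrinsic to the quantum pigeonhole effect. With $M$ boxes the effect can withstand any $M-1$ strong probes, and no scheme withstands every choice of $M$. At each possible depth, entangled states keep the yield at or above $\Lambda_{k,M}^{-2}$ for any number of particles, and this constant is the best possible. For $N\gg M\gg1$, almost every run can be accepted when $k\ll M^{1/3}$, whereas almost every run must be discarded when $k\gg M^{1/3}$. Equation~(\ref{law}) gives the exact crossover.

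The finite-$N$ optimum is given by Eq.~(\ref{p1}) for one probe, and by Eq.~(\ref{exact}) for several probes when the nodes divide $N$. In the remaining cases we have only the bounds (\ref{sandwich}), which differ by $O(1/N)$ at fixed $k$ and $M$.

\end{document}
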